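\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\CP{{\mathbb C}{\mathrm P}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}

\title[Anti-involutive Kokotsakis polyhedra with an arbitrary base]
{Orthodiagonal anti-involutive Kokotsakis polyhedra with an arbitrary base
and the range of Stachel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erofeev and Ivanov constructed flexible Kokotsakis polyhedra of orthodiagonal
anti-involutive type with a quadrilateral base and used them to confirm Stachel's
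conjecture on reducible resultants. We consider an arbitrary planar $n$-gon as the
base. We find all flexible polyhedra of this type, give their planar angles and
flexions in radicals, and determine exactly which polygons occur as bases. Over each
such polygon the polyhedron can be chosen without self-intersections. We prove that
the assertion of Stachel's conjecture is true for all flexible Kokotsakis polyhedra
with $n\le5$. This bound is sharp: the assertion is false for $n=6,8,10$ and for
every $n\ge12$.
\end{abstract}

\maketitle

\section{Introduction}

Take a planar $n$-gon, the \emph{base}, hinge a planar quadrilateral to each of its
sides, and fill the gap between every two neighbouring quadrilaterals with a triangle.
The resulting surface is a \emph{Kokotsakis polyhedron}. It can move with rigid faces
only for special values of its planar angles. The first flexible families are due to
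Kokotsakis \cite{Kok} and to Sauer and Graf \cite{SG}. By a computation going back to
Bricard \cite{Bri}, the half-angle variables $z_1,\dots,z_n$ of the dihedral angles at
the base satisfy a cyclic system
\begin{equation}\label{eqn:system}
 P_1(z_1,z_2)=0,\quad P_2(z_2,z_3)=0,\quad\dots,\quad P_n(z_n,z_1)=0
\end{equation}
of equations of bidegree $(2,2)$. Each side of the base gives a resultant
\[
 R_i(z_{i-1},z_{i+1})=\res_{z_i}(P_{i-1},P_i).
\]
For $n=4$, the factorizations of these resultants were studied by Stachel and
Nawratil \cite{Sta,Naw11,Naw12}, and Stachel conjectured that a flexible polyhedron
always has a reducible resultant.

Izmestiev's classification \cite{Izm} of the case $n=4$ singled out the
\emph{orthodiagonal anti-involutive} (OAI) type as the one on which the conjecture
depends. Erofeev and Ivanov \cite{EI} showed that real flexible OAI polyhedra exist,
parameterized their flexions and factorized the resultant. Their existence theorem
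excludes right angles and has hypotheses to be checked for each base. They explored
the set of suitable bases numerically and left self-intersections open. Later work on
$n=4$ treats the equimodular elliptic type \cite{NSRKM,NRKM} and skew faces
\cite{Aik,LOM,Liu}. For general $n$, the classical flexible family is the isogonal one
\cite{Kok,Naw22}, in which the polynomials $P_i$ are themselves reducible.

Here we settle the existence problem for OAI polyhedra over every polygon, convex or
not. A quadrilateral is the base of a flexible OAI polyhedron unless it is a
parallelogram, an isosceles trapezoid, or has the angles
$45^\circ,45^\circ,45^\circ,225^\circ$. Any other polygon is such a base if and only if
it has an even number of sides and some two adjacent sides are not perpendicular.
Self-intersections can always be avoided.

We then ask for which $n$ the assertion of Stachel's conjecture holds. We prove it for
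all flexible Kokotsakis polyhedra with $n\le5$. The pentagonal case is new, and for
$n=4$ the proof does not use the classification. For $n=6,8,10$ and all $n\ge12$ we
give counterexamples with planar faces and without self-intersections.

Section~\ref{sec:def} contains the definitions and the two main theorems.
Section~\ref{sec:conf} describes the flexions of OAI polyhedra and
Section~\ref{sec:planar} their planar angles. Section~\ref{sec:alg} gives an algorithm
that finds suitable parameters for a given base, and Section~\ref{sec:geom} deals with
self-intersections. Stachel's conjecture is the subject of Section~\ref{sec:stachel}.
An example is computed in Section~\ref{sec:example}, and auxiliary facts are proved in
the Appendix.

\begin{rem}
We do not know whether the assertion of Stachel's conjecture holds for $n=7,9,11$.
\end{rem}

\section{Definitions}\label{sec:def}

Indices are taken modulo $n$. The base is a simple polygon $A_1\dots A_n$ with interior
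angles $\delta_i\in(0,2\pi)\setminus\{\pi\}$, and \emph{side $i$} is $A_{i-1}A_i$. At
$A_i$, the quadrilaterals on sides $i$ and $i+1$ have the angles $\alpha_i$ and
$\gamma_i$, and the triangle has the angle $\beta_i$. These three angles lie in
$(0,\pi)$. Let $\mathbf k$ be a unit normal of the base plane and $\mathbf n_i$ the
inner unit normal of side $i$ in that plane. The quadrilateral leaves side $i$ in the
direction $\cos\phi_i\,\mathbf n_i+\sin\phi_i\,\mathbf k$. We put
$z_i=\cot\frac{\phi_i}2$, the tangent of half the exterior dihedral angle.

The faces fit together at $A_i$ if and only if
\begin{equation}\label{eqn:vertex}
 \sin\phi_i\sin\phi_{i+1}=W_i(\cos\phi_i,\cos\phi_{i+1}),
\end{equation}
where, with the index omitted,
\begin{equation}\label{eqn:W}
 W(x,x')=xx'\cos\delta-x\cot\gamma\sin\delta-x'\cot\alpha\sin\delta
 +\frac{\cos\beta-\cos\alpha\cos\gamma\cos\delta}{\sin\alpha\sin\gamma}
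\end{equation}
(see the Appendix). In the variables $z=z_i$, $w=z_{i+1}$ this is Bricard's equation
\begin{equation}\label{eqn:P}
 P(z,w)=a_{22}z^2w^2+a_{20}z^2+a_{02}w^2+a_{00}-4zw=0.
\end{equation}
The coefficients $a_{22},a_{20},a_{02},a_{00}$ are the values of $W$ at
$(1,1),(1,-1),(-1,1),(-1,-1)$. They are the four numbers
$(\cos\beta-\cos(\delta\pm\alpha\pm\gamma))/(\sin\alpha\sin\gamma)$, and
\begin{equation}\label{eqn:cosdelta}
 4\cos\delta=a_{22}-a_{20}-a_{02}+a_{00}.
\end{equation}

A \emph{position} is a real solution of the $n$ equations \eqref{eqn:vertex}, and a
\emph{flexion} is a non-constant path of positions. The positions form a real algebraic
set, so a polyhedron is flexible if and only if it has infinitely many of them. We call
a flexible polyhedron \emph{embedded} if it has a flexion without self-intersections.
A cyclic sequence of quadruples $(\alpha_i,\beta_i,\gamma_i,\delta_i)$, with no
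condition on $\sum\delta_i$, is called a \emph{ring}. Positions, flexibility and the
notions below make sense for rings.

We regard $P_i$ and $R_i$ as forms of bidegrees $(2,2)$ and $(4,4)$ on
$\CP^1\times\CP^1$. Reducibility refers to these forms over $\CC$. Since resultants are
multiplicative, a reducible $P_i$ makes $R_i$ reducible.

\subsection{Orthodiagonal vertices}
We use the terminology of \cite{Izm}. A vertex is \emph{elliptic} if
$\alpha\pm\beta\pm\gamma\pm\delta\not\equiv0\pmod{2\pi}$, that is, if all four $a_{jk}$
are non-zero. In this case $P$ vanishes on no line $z=\mathrm{const}$ or
$w=\mathrm{const}$. Consequently,
\begin{equation}\label{eqn:finite}
 \parbox{0.8\textwidth}{if all vertices are elliptic, then each $z_i$ takes any given
 value at only finitely many solutions of \eqref{eqn:system}.}
\end{equation}
A vertex is \emph{orthodiagonal} if $\cos\alpha\cos\gamma=\cos\beta\cos\delta$. The
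$2\times2$ matrix of coefficients of $W$ has determinant
$(\cos\beta\cos\delta-\cos\alpha\cos\gamma)/(\sin\alpha\sin\gamma)$. So a vertex is
orthodiagonal and elliptic if and only if
\[
 W=k(px-q)(q'x'-p'),\qquad k\ne0,\quad p^2\ne q^2,\quad p'^2\ne q'^2 .
\]
Then $P=a_{22}(z^2+\lambda)(w^2+\mu)-4zw$, with the \emph{involution factors}
\[
 \lambda=\frac{q+p}{q-p},\qquad \mu=\frac{p'+q'}{p'-q'} .
\]

\subsection{Orthodiagonal anti-involutive type}
Two adjacent orthodiagonal elliptic vertices $A_{i-1},A_i$ form an \emph{involutive}
coupling if $\mu_{i-1}=\lambda_i$, and an \emph{anti-involutive} one if
$\mu_{i-1}=-\lambda_i$.

\begin{dfn}
A polyhedron or ring is of \emph{OAI type} if all its vertices are orthodiagonal and
elliptic and all its couplings are anti-involutive.
\end{dfn}

For $n=4$, the definition in \cite{Izm,EI} includes one more condition, the
proportionality of opposite resultants. We ask for flexibility in its place. A ring is
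of OAI type exactly when its equations can be written as
\begin{equation}\label{eqn:OAI}
 \sin\phi_i\sin\phi_{i+1}=k_i\,(p_i\cos\phi_i-q_i)(q_{i+1}\cos\phi_{i+1}-p_{i+1})
\end{equation}
with real $k_i\neq0$ and real $p_i,q_i$ such that $p_i^2\ne q_i^2$.

\subsection{Main results}

\begin{thm}\label{thm:existence}
A simple $n$-gon is the base of a flexible OAI polyhedron if and only if
\begin{enumerate}
\item[(a)] $n=4$ and the numbers $|\cos\delta_i|$ are not all equal, or
\item[(b)] $n\ge6$ is even and the numbers $\cos\delta_i$ are not all zero.
\end{enumerate}
In both cases the polyhedron can be chosen embedded. In case {\rm(b)} it can be chosen
so that, in addition, all resultants $R_1,\dots,R_n$ are irreducible.
\end{thm}

Let us list the quadrilaterals excluded by (a). Their angles belong to
$\{\delta,\pi-\delta,\pi+\delta,2\pi-\delta\}$ for some $\delta\le\frac\pi2$ and add up
to $2\pi$. In the convex case they are $\delta,\delta,\pi-\delta,\pi-\delta$ in some
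order, which gives parallelograms and isosceles trapezoids. In the non-convex case they
are $\delta,\delta,\delta,\pi+\delta$ with $\delta=\frac\pi4$.

\begin{thm}\label{thm:stachel}
\begin{enumerate}
\item[(a)] If $n\le5$, every flexible Kokotsakis polyhedron with an $n$-gonal base has
at least one reducible resultant $R_i$.
\item[(b)] If $n\in\{6,8,10\}$ or $n\ge12$, there is an embedded flexible Kokotsakis
polyhedron with a convex $n$-gonal base and elliptic vertices for which all $R_i$ are
irreducible.
\end{enumerate}
\end{thm}

\section{The real part of the configuration space}\label{sec:conf}

We first solve \eqref{eqn:OAI} under a normalization of the coefficients. In
Section~\ref{sec:planar} we show that every flexible OAI ring admits it.

\begin{thm}\label{thm:flexion}
Let $n$ be even, and suppose that in \eqref{eqn:OAI}
\begin{equation}\label{eqn:normal}
 k_i=\epsilon_i\ell_i,\quad \epsilon_i=\pm1,\quad\ell_i>0,\qquad
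 q_i^2-p_i^2=\frac1{\ell_i}-\frac1{\ell_{i-1}}\ne0 .
\end{equation}
Then \eqref{eqn:OAI} has infinitely many real solutions if and only if
\begin{equation}\label{eqn:closing}
 \ell_1-\ell_2+\ell_3-\dots-\ell_n=0 .
\end{equation}
In this case choose real $t_1,\dots,t_n$ with $t_i-t_{i+1}=(-1)^i\ell_i$. The real
solutions with all $\sin\phi_i\ne0$ are
\begin{equation}\label{eqn:flexion}
 z_i=\frac1{p_i-q_i}\left(\frac{u_i}{\sqrt{\ell_i}}
 -\frac{\epsilon_{i-1}}{u_{i-1}\sqrt{\ell_{i-1}}}\right),
 \qquad u_i=\pm\sqrt{\frac{t-t_{i+1}}{t-t_i}},
\end{equation}
where the $n$ signs are arbitrary and $t\in\R\cup\{\infty\}$ lies outside
$[\min t_i,\max t_i]$.
\end{thm}

\subsection{Reduced system}
For $\sin\phi_i\ne0$ put
\[
 y_i=\frac{p_i\cos\phi_i-q_i}{\sin\phi_i},\qquad
 y_i'=\frac{q_i\cos\phi_i-p_i}{\sin\phi_i}.
\]
Then
\begin{equation}\label{eqn:yz}
 y_i-y_i'=(p_i-q_i)z_i,\qquad y_i+y_i'=-\frac{p_i+q_i}{z_i},\qquad
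 q_iy_i-p_iy_i'=\frac{p_i^2-q_i^2}{\sin\phi_i}.
\end{equation}
By the first two identities, $z_i\mapsto(y_i,y_i')$ is a bijection of
$\R\setminus\{0\}$ onto a hyperbola, and \eqref{eqn:OAI} is equivalent to
\begin{equation}\label{eqn:reduced}
 y_i^2-y_i'^2=q_i^2-p_i^2,\qquad k_i\,y_i\,y_{i+1}'=1 .
\end{equation}
This does not use \eqref{eqn:normal}. By \eqref{eqn:finite}, the restriction
$\sin\phi_i\ne0$ removes only finitely many solutions.

\subsection{Proof of Theorem~\ref{thm:flexion}}
Write $y_i^2=1/\ell_i-\xi_i$. The first equation of \eqref{eqn:reduced} says that
$y_i'^2=1/\ell_{i-1}-\xi_i$. The square of the second one becomes
$(1-\ell_i\xi_i)(1-\ell_i\xi_{i+1})=1$, that is,
\[
 \xi_i+\xi_{i+1}=\ell_i\xi_i\xi_{i+1}.
\]
If one $\xi_i$ vanishes, they all do. This gives finitely many solutions, namely
\eqref{eqn:flexion} with $u_i=\pm1$, or $t=\infty$. Otherwise
$1/\xi_i+1/\xi_{i+1}=\ell_i$ for all $i$. Since $n$ is even, this linear system is
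solvable if and only if \eqref{eqn:closing} holds. Its solutions are then
$1/\xi_i=(-1)^i(t_i-t)$, $t\in\R$. Hence
\begin{equation}\label{eqn:yt}
 y_i^2=\frac1{\ell_i}\,\frac{t-t_{i+1}}{t-t_i},\qquad
 y_i'^2=\frac1{\ell_{i-1}}\,\frac{t-t_{i-1}}{t-t_i}.
\end{equation}
These numbers are all positive exactly when $t\notin[\min t_i,\max t_i]$. The signs of
$y_i=u_i/\sqrt{\ell_i}$ are free, and \eqref{eqn:reduced} gives
$y_{i+1}'=\epsilon_i/(u_i\sqrt{\ell_i})$. Now apply \eqref{eqn:yz}. \qed

\subsection{Symmetries}\label{subsec:switch}
In any Kokotsakis polyhedron one can \emph{switch} side $i$, that is, reverse the two
edges of its quadrilateral that leave the base \cite[Section 2.5]{Izm}. This replaces
$\gamma_{i-1},\beta_{i-1},\alpha_i,\beta_i$ by their complements to $\pi$, the angle
$\phi_i$ by $\phi_i+\pi$, and $z_i$ by $-1/z_i$. It inverts both involution factors at
this side, if they are defined. So switching preserves the base, flexibility,
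ellipticity, the OAI type and the irreducibility of each resultant.

\section{Planar angles of a flexible polyhedron}\label{sec:planar}

Fix the angles $\delta_i$ and assign a \emph{weight} $e_i>0$ to side $i$. Let
$m_i\le\ell_i$ be the roots of
\begin{equation}\label{eqn:roots}
 (x-e_i)(x-e_{i+1})=e_ie_{i+1}\cos^2\delta_i .
\end{equation}
Then $\ell_i+m_i=e_i+e_{i+1}$ and $\ell_im_i=e_ie_{i+1}\sin^2\delta_i$, and
\begin{equation}\label{eqn:bounds}
 0<m_i\le\min(e_i,e_{i+1}),\qquad \max(e_i,e_{i+1})\le\ell_i<e_i+e_{i+1}.
\end{equation}

\begin{dfn}
The weights are \emph{admissible} if $n$ is even, \eqref{eqn:closing} holds, and
$\ell_{i-1}\ne\ell_i$ for all $i$.
\end{dfn}

\begin{thm}\label{thm:angles}
Given admissible weights, choose real $p_i,q_i$ and signs $\epsilon_i$ with
\begin{equation}\label{eqn:pq}
 p_i^2=\frac1{e_i}-\frac1{\ell_i},\qquad q_i^2=\frac1{e_i}-\frac1{\ell_{i-1}},\qquad
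 \epsilon_i\ell_ip_iq_{i+1}=\cos\delta_i .
\end{equation}
Then the formulas
\begin{equation}\label{eqn:angles}
 \cot\alpha_i=\frac{\epsilon_i\ell_iq_iq_{i+1}}{\sin\delta_i},\quad
 \cot\gamma_i=\frac{\epsilon_i\ell_ip_ip_{i+1}}{\sin\delta_i},\quad
 \cos\beta_i=\epsilon_i\ell_iq_ip_{i+1}\frac{\sin\alpha_i\sin\gamma_i}{\sin^2\delta_i}
\end{equation}
define angles in $(0,\pi)$, and these form a flexible OAI ring with the flexions
\eqref{eqn:flexion}. Every flexible OAI ring arises in this way. In particular, there
is none for odd $n$.
\end{thm}

Right angles are allowed here. The existence of $\beta_i$ and the ellipticity of the
vertices, which are hypotheses in \cite[Theorem 1]{EI}, hold automatically.

\subsection{Proof of Theorem~\ref{thm:angles}}
By \eqref{eqn:bounds}, the numbers $p_i,q_i$ exist. By \eqref{eqn:roots},
$(\ell_ip_iq_{i+1})^2=\cos^2\delta_i$, so the signs $\epsilon_i$ exist. With
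$k_i=\epsilon_i\ell_i$, conditions \eqref{eqn:normal} hold, and \eqref{eqn:OAI} has
infinitely many real solutions by Theorem~\ref{thm:flexion}. By \eqref{eqn:finite} and
Lemma~\ref{lem:realize}, its $i$-th equation is the equation of a vertex with base
angle $\delta_i$. Comparing its coefficients with \eqref{eqn:W} gives
\eqref{eqn:angles}.

For the converse we express the closing of the ring through M\"obius transformations,
as is done for other types in \cite{Naw22,Aik}. Let a ring \eqref{eqn:OAI} be flexible.
By \eqref{eqn:reduced},
\[
 y_{i+1}^2=f_i(y_i^2),\qquad\text{where}\quad
 f_i(Y)=q_{i+1}^2-p_{i+1}^2+\frac1{k_i^2Y}.
\]
By \eqref{eqn:finite}, the M\"obius transformation $f_n\circ\dots\circ f_1$ has
infinitely many fixed points, so it is the identity. Fix a position with all
$\sin\phi_i\ne0$. There $f_i'(y_i^2)=-(y_{i+1}'/y_i)^2$, and the chain rule gives
\[
 (-1)^n\prod_i\bigl(y_{i+1}'/y_i\bigr)^2=1 .
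\]
Hence $n$ is even and $\prod|y_i|=\prod|y_i'|$.

The equations do not change if we multiply each pair $(p_i,q_i)$ by some $c_i>0$ and
divide $k_i$ by $c_ic_{i+1}$. This multiplies $y_i$ and $y_i'$ by $c_i$. By the product
identity, we can arrange that $|y_i|=|y_{i+1}'|$ for all $i$ at the fixed position. Put
$\ell_i=|k_i|$ and $\epsilon_i=\sgn k_i$. Then $y_i^2=y_{i+1}'^2=1/\ell_i$ at this
position, so \eqref{eqn:normal} holds, and Theorem~\ref{thm:flexion} gives
\eqref{eqn:closing}. Define $e_i>0$ by
\[
 \frac1{e_i}=p_i^2+\frac1{\ell_i}=q_i^2+\frac1{\ell_{i-1}} .
\]
The coefficient of $xx'$ in \eqref{eqn:W} shows that $\cos\delta_i=k_ip_iq_{i+1}$.
Squaring, we see that $\ell_i$ is a root of \eqref{eqn:roots}. It is the larger one
because $\ell_i\ge\max(e_i,e_{i+1})$. So the weights are admissible and \eqref{eqn:pq}
holds. \qed

\subsection{The resultants}

\begin{lem}\label{lem:OAIres}
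In a flexible OAI ring, all $P_i$ are irreducible, and $R_i$ is reducible if and only if
$t_{i-2}=t_{i+2}$.
\end{lem}

\begin{proof}
We have $\ell_i>0$, $\ell_{i-1}\ne\ell_i$ and, by \eqref{eqn:bounds},
$\ell_i<\ell_{i-1}+\ell_{i+1}$. Therefore any four consecutive numbers $t_j$ are
distinct. Formulas \eqref{eqn:yt} define $t$ as a rational function of the complex
variable $z_i$. It has degree $4$ and the critical values $t_{i-1},t_i,t_{i+1}$. On the
curve $P_i=0$, the variables $z_i$ and $z_{i+1}$ give the same $t$.

The equation $k_iy_iy_{i+1}'=1$ has a double root $z_{i+1}$ exactly when $y_{i+1}=0$,
that is, when $t=t_{i+2}$. This happens at four distinct values of $z_i$. Hence the
discriminant is not a square, $P_i$ is irreducible, and its branch set on the
$z_i$-line is $\{t=t_{i+2}\}$. In the same way, the branch set of $P_{i-1}$ on this line
is $\{t=t_{i-2}\}$. The coupling is not involutive, so Lemma~\ref{lem:coupling} gives
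the claim.
\end{proof}

For $n=4$ the indices $i-2$ and $i+2$ coincide, and we recover the reducibility proved
in \cite{EI}.

\subsection{Bases without admissible weights}

\begin{lem}\label{lem:none}
There are no admissible weights if all $\cos\delta_i$ vanish, or if $n=4$ and all
$|\cos\delta_i|$ are equal.
\end{lem}

\begin{proof}
In the first case $\ell_i=\max(e_i,e_{i+1})$, so $\ell_{j-1}=\ell_j$ for a largest
weight $e_j$. In the second case we may assume that
$|\cos\delta_i|=\cos\delta$ with $0<\delta<\frac\pi2$. Then
$\ell_i=\Lambda(e_i,e_{i+1})$ for the symmetric function
\[
 \Lambda(a,b)=\tfrac12\bigl(a+b+\sqrt{a^2+b^2+2ab\cos2\delta}\bigr),\qquad
 \Lambda_{ab}=-\frac{ab\sin^22\delta}{2(a^2+b^2+2ab\cos2\delta)^{3/2}}<0 .
\]
Therefore
\[
 \ell_1-\ell_2+\ell_3-\ell_4=\int_{e_3}^{e_1}\!\int_{e_4}^{e_2}\Lambda_{ab}\,db\,da
\]
vanishes only if $e_1=e_3$ or $e_2=e_4$. Then $\ell_1=\ell_2$ or $\ell_1=\ell_4$.
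\end{proof}

\section{Algorithm}\label{sec:alg}

For all remaining bases, admissible weights are obtained by perturbing a degenerate
choice. The sum of the angles $\delta_i$ plays no role.

\begin{thm}\label{thm:algorithm}
Let $\delta_1,\dots,\delta_n\in(0,2\pi)\setminus\{\pi\}$ satisfy {\rm(a)} or {\rm(b)} of
Theorem~\ref{thm:existence}. Proceed as follows.
\begin{enumerate}
\item \emph{Case A: the $|\cos\delta_i|$ are not all equal.} Shift the indices so that
$|\cos\delta_1|>|\cos\delta_2|$, choose $0<m<\sin^2\delta_1$, and put
\[
 e=\left(\frac{m(1-m)}{\sin^2\delta_1-m},\ 1,\ \frac{m(1-m)}{\sin^2\delta_2-m},\
 0,\dots,0\right).
\]
\emph{Case B: they are all equal.} Put $e=(2,1,0,2,1,0,\dots,0)$.
\item Replace each zero entry $e_j$ by $2^j\kappa$, where $\kappa>0$ is small.
\item Correct $e_1$ so that \eqref{eqn:closing} holds.
\end{enumerate}
For small $\kappa$ the last step is possible, with a correction that tends to $0$ with
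$\kappa$. The resulting weights are admissible and $t_1,\dots,t_n$ are pairwise
distinct. The local maxima of the cyclic sequence $(\ell_i)$ are $\ell_1$ in Case A, and
$\ell_1,\ell_4$ in Case B.
\end{thm}

\begin{proof}
The roots of \eqref{eqn:roots} extend continuously to non-negative weights, with
$m_i=0$ when $e_ie_{i+1}=0$. Condition \eqref{eqn:closing} is equivalent to
$\sum(-1)^im_i=0$, and we may take
\[
 t_j=(-1)^je_j+\sum_{i=1}^{j-1}(-1)^im_i .
\]
If the two weights at a vertex are $1$ and $a>0$, then the smaller root equals a given
$m\in(0,\sin^2\delta)$ exactly when $a=m(1-m)/(\sin^2\delta-m)$. If $\cos\delta\ne0$,
this is an increasing bijection of $(0,\sin^2\delta)$ onto $(0,\infty)$.

Consider the weights of step (1). In Case A we have $m_1=m_2=m$, all other $m_i$ vanish,
$e_1>e_3$, and
\[
 (t_j)=(-e_1,\,1-m,\,-e_3,\,0,\dots,0),\qquad
 (\ell_1,\ell_2,\ell_3,\ell_n)=(e_1+1-m,\ e_3+1-m,\ e_3,\ e_1).
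\]
In Case B we have $m_1=m_4=m$ for some $m\in(0,1)$, all other $m_i$ vanish, and
\begin{gather*}
 (t_j)=(-2,\,1-m,\,-m,\,2-m,\,-1,\,0,\dots,0),\\
 (\ell_1,\dots,\ell_5,\ell_n)=(3-m,\,1,\,2,\,3-m,\,1,\,2).
\end{gather*}
Put $d=4$ in Case A and $d=6$ in Case B. In both cases $t_1,\dots,t_{d-1}$ are distinct
and non-zero, $\ell_d,\dots,\ell_{n-1}$ vanish, and $\sum(-1)^im_i=0$. This sum is
strictly monotone in $e_1$, because $e_n=0$ and $\cos\delta_1\ne0$. So it changes sign
on every small interval around $e_1$. On a fixed interval it still does so after step
(2) if $\kappa$ is small, and the intermediate value theorem gives step (3).

For the final weights, \eqref{eqn:bounds} gives
$2^{j+1}\kappa\le\ell_j<3\cdot2^j\kappa$ for $d\le j<n$, so these $\ell_j$ increase
strictly. An alternating sum of strictly increasing positive numbers is not zero. Hence
$t_d,\dots,t_n$ are distinct. The other inequalities between the $t_j$, and the claim
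about local maxima, follow by continuity from the values above. Finally,
$t_{i-1}\ne t_{i+1}$ means that $\ell_{i-1}\ne\ell_i$.
\end{proof}

\section{Geometric properties}\label{sec:geom}

\subsection{Self-intersections at a vertex}
Let $\mathbf a,\mathbf a'$ be the unit vectors from $A_i$ along sides $i$ and $i+1$.
Suppose that no $\sin\phi_j$ vanishes, and put $\eta_j=\sgn\sin\phi_j$. The other two
edges at $A_i$ have the directions $\eta_i\mathbf b$ and $\eta_{i+1}\mathbf c$, where
\[
 \mathbf b=\mathbf k+\frac{\cot\alpha_i\,\mathbf a+\cos\phi_i\,\mathbf n_i}{\sin\phi_i},
 \qquad
 \mathbf c=\mathbf k+\frac{\cot\gamma_i\,\mathbf a'+\cos\phi_{i+1}\,\mathbf n_{i+1}}
 {\sin\phi_{i+1}} .
\]
Define $s_i,s_i'$ by
\begin{equation}\label{eqn:relation}
 \mathbf b+s_i\mathbf a=\mathbf c+s_i'\mathbf a' .
\end{equation}
We call the position \emph{generic} if all $s_i,s_i'$ are non-zero as well. Switching
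side $j$ reverses $\eta_j$ and changes none of the numbers $s_i,s_i'$.

\begin{lem}\label{lem:vertex-emb}
In a generic position, consider the condition
\begin{equation}\label{eqn:star}
 \eta_{i+1}s_i>0\quad\text{and}\quad\eta_is_i'>0 .
\end{equation}
If $\delta_i>\pi$ and $\eta_i\ne\eta_{i+1}$, the cone of the four faces at $A_i$ is
embedded if and only if \eqref{eqn:star} holds. In all other cases it is embedded if and
only if \eqref{eqn:star} fails.
\end{lem}

\begin{proof}
Any three edges are linearly independent, so only opposite faces can cross. If
$\eta_i=\eta_{i+1}$, the triangle meets the base plane only at $A_i$. By
\eqref{eqn:relation}, the two quadrilaterals share a ray exactly when \eqref{eqn:star}
holds. If $\eta_i\ne\eta_{i+1}$, the base plane separates the two quadrilaterals. The
triangle meets this plane along the ray
$\eta_i(\mathbf b-\mathbf c)=\eta_{i+1}s_i\mathbf a+\eta_is_i'\mathbf a'$. This ray lies
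in the convex angle spanned by $\mathbf a,\mathbf a'$ exactly when \eqref{eqn:star}
holds. The base fills that angle if $\delta_i<\pi$ and its complement if
$\delta_i>\pi$.
\end{proof}

Suppose that all $n$ cones are embedded in a generic position. Take the quadrilaterals
to be trapezoids of small height. Then the polyhedron has no self-intersections. Indeed,
near a vertex it is contained in the cone, and away from the vertices the trapezoids are
disjoint and meet the base plane only along their sides. The same holds in all nearby
positions.

\begin{lem}\label{lem:convex}
A flexible polyhedron with a convex base and elliptic vertices can be made embedded by
switching and by narrowing its quadrilaterals.
\end{lem}

\begin{proof}
If $s_i=0$, then $\mathbf b,\mathbf c,\mathbf a'$ are coplanar, so the cosine of the
angle between $\eta_i\mathbf b$ and $\mathbf a'$ is $\cos(\beta_i\pm\gamma_i)$. This
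cosine equals $\cos\alpha_i\cos\delta_i+\sin\alpha_i\sin\delta_i\cos\phi_i$, which leaves
finitely many values of $\phi_i$. The case $s_i'=0$ is symmetric. By
\eqref{eqn:finite}, every flexion contains a generic position. Switch so that
$\eta_is_i'<0$ for all $i$ in this position, and apply Lemma~\ref{lem:vertex-emb}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
Necessity follows from Theorem~\ref{thm:angles} and Lemma~\ref{lem:none}. For
sufficiency, apply Theorem~\ref{thm:angles} to the weights of
Theorem~\ref{thm:algorithm}. If $n\ge6$, all resultants are irreducible by
Lemma~\ref{lem:OAIres}. It remains to remove self-intersections, also for a non-convex
base.

Take the scalar product of \eqref{eqn:relation} with $\mathbf n_i$. Here
$\mathbf a'\cdot\mathbf n_i=\sin\delta_i$ and
$\mathbf n_i\cdot\mathbf n_{i+1}=-\cos\delta_i$. By \eqref{eqn:pq}, \eqref{eqn:angles}
and \eqref{eqn:reduced},
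\[
 s_i'\sin\delta_i
 =\cot\phi_i+\frac{\cos\delta_i\cos\phi_{i+1}-\cot\gamma_i\sin\delta_i}{\sin\phi_{i+1}}
 =\cot\phi_i+\frac{p_i}{y_i}=-\frac{y_i'}{y_i\sin\phi_i}.
\]
Symmetrically, $s_i\sin\delta_i=-y_{i+1}/(y_{i+1}'\sin\phi_{i+1})$. Thus the positions
\eqref{eqn:flexion} are generic, and with $\theta_i=\sgn(y_iy_i'\sin\phi_i)$ we have
\begin{equation}\label{eqn:theta}
 \sgn s_i'=-\theta_i\sgn\sin\delta_i,\qquad \sgn s_i=-\theta_{i+1}\sgn\sin\delta_i .
\end{equation}

Fix $t=\infty$. If $\ell_i>\ell_{i-1}$, then $|p_i|>|q_i|$ and $|y_i'|>|y_i|$, and the
last identity in \eqref{eqn:yz} gives $\theta_i=-\sgn(p_iy_i)=-\sgn(p_iu_i)$. If
$\ell_i<\ell_{i-1}$, it gives
$\theta_i=-\sgn(q_iy_i')=-\sgn(q_i\epsilon_{i-1}u_{i-1})$. So $\theta_i$ is controlled
by the sign $u_j$ at that end $A_j$ of side $i$ where $\ell_j$ is larger. We can
therefore prescribe the signs $\theta_i$ freely, except that the product
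$\theta_j\theta_{j+1}$ is fixed at each local maximum $\ell_j$.

A simple polygon has at least three convex vertices, so one of them is not a local
maximum. Going around the base from this vertex, choose the signs so that
$\theta_j\ne\theta_{j+1}$ at every reflex vertex that is not a local maximum. Call $A_j$
\emph{special} if it is reflex and $\theta_j=\theta_{j+1}$. Only $A_1$ can be special in
Case A, and only $A_1$ and $A_4$ in Case B, where $n\ge6$.

Keep these numbers $\theta_i$. Switching preserves \eqref{eqn:theta} and lets us
prescribe the signs $\omega_i=\eta_i\theta_i$. By Lemma~\ref{lem:vertex-emb}, the cone
at a special vertex $A_j$ is embedded if $\omega_j=\omega_{j+1}=-1$, and the cone at any
other vertex $A_j$ is embedded unless $\omega_j=\omega_{j+1}=-1$. Put $\omega_i=-1$ on
the sides adjacent to special vertices and $\omega_i=1$ elsewhere. No vertex has two
special neighbours, so all cones are embedded. \qed

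\section{Stachel's conjecture}\label{sec:stachel}

\subsection{Proof of Theorem~\ref{thm:stachel}(a)}
Suppose that $n\le5$, the polyhedron is flexible, and all $R_i$ are irreducible. Then
all $P_i$ are irreducible. The complex solution set of \eqref{eqn:system} contains an
irreducible curve, and every $z_i$ is non-constant on it. Let $F$ be its function field,
and put
\[
 K_i=\CC(z_i),\qquad L_i=\CC(z_i,z_{i+1}),\qquad M_i=\CC(z_{i-1},z_i,z_{i+1}).
\]
By Lemma~\ref{lem:coupling}, $M_i$ is biquadratic over $K_i$, has degree $4$ over
$K_{i\pm1}$, and
\begin{equation}\label{eqn:M}
 M_i=\CC(z_{i-1},z_{i+1}).
\end{equation}
For $n=3$ this is impossible, because the right-hand side is $L_{i+1}$. For $n=4$ it
gives $M_i=M_{i+2}=F$. For $n=5$ it shows that any four variables generate $F$, so
$[F:M_i]\le2$. This degree does not depend on $i$, since
$[F:K_i]=2[F:L_i]=[F:K_{i+1}]$.

The polyhedron is not of OAI type. Otherwise $n=4$ by Theorem~\ref{thm:angles}, and the
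resultants are reducible by Lemma~\ref{lem:OAIres}. Each $L_i$ has two \emph{deck
involutions}, fixing $z_i$ and $z_{i+1}$ respectively. We claim that
\begin{equation}\label{eqn:noncomm}
 \parbox{0.8\textwidth}{the $2n$ deck involutions do not extend to pairwise commuting
 automorphisms of $F$.}
\end{equation}
If they did, all vertices would be orthodiagonal and elliptic by
Lemma~\ref{lem:vertex}(c). The maps $z_i\mapsto\lambda_i/z_i$ and
$z_i\mapsto\mu_{i-1}/z_i$ would commute, so $\mu_{i-1}=\pm\lambda_i$.
Lemma~\ref{lem:coupling} excludes the plus sign, so the polyhedron would be of OAI type.

\medskip\noindent\emph{Case 1: $F=M_i$ for all $i$.}
Let $\sigma_i$ be the involution of $F$ over $L_i$. The involutions $\sigma_{i\pm1}$
commute with $\sigma_i$ and induce the two deck involutions of $L_i$. The branch sets of
$L_{i-1}$ and $L_i$ on the $z_i$-line are different, and each consists of one or two
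pairs $\pm a$ by Lemma~\ref{lem:vertex}(a). So their union has $4$, $6$ or $8$ points.
By the Riemann--Hurwitz formula, $F$ has genus $1$, $3$ or $5$ respectively.

\emph{Genus $1$.} One of the branch sets is a single pair, so some $L_i$ is rational.
For a suitable origin on the elliptic curve, $\sigma_i$ is $x\mapsto-x$. The involutions
commuting with it have the form $x\mapsto\pm x+c$ with $2c=0$, and they commute with each
other. Thus the deck involutions of $L_i$ commute. By Lemma~\ref{lem:vertex}(b),(c),
$L_i$ has genus $1$, a contradiction.

\emph{Genus $3$.} For each $j$, the fields $L_{j-1}$ and $L_j$ are obtained from $K_j$
by adjoining $\sqrt{f(z_j^2)}$ and $\sqrt{g(z_j^2)}$. Here $f,g$ are square-free of
degree $1$ or $2$ and have three distinct roots in all. If one of them is linear, then
$L_{j-1}$ or $L_j$ is rational. If both are quadratic, then
$\CC(z_j^2,\sqrt f,\sqrt g)$ is a biquadratic extension of $\CC(z_j^2)$ with three
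branch points, so it is rational. In either case $z_j^2$ lies in a rational subfield of
index $2$ in $F$. A field of genus $3$ has at most one such subfield $H$. Hence $H$
contains all $z_j^2$ and, by \eqref{eqn:P}, all products $z_jz_{j+1}$. Some $L_j$ has
genus $1$, and then so does $\CC(z_j^2,z_jz_{j+1})\subset H$ by
Lemma~\ref{lem:vertex}(b). This contradicts L\"uroth's theorem.

\emph{Genus $5$.} All $L_i$ have genus $1$. It is known that involutions of a curve of
genus $5$ with elliptic quotients commute (cf.\ \cite{KMV}); we include a proof. On the
five-dimensional Hermitian space of holomorphic differentials, $-\sigma_i$ acts as the
reflection along a unit vector $\psi_i$. So $\sigma_i\sigma_j$ has trace
$1+4|\langle\psi_i,\psi_j\rangle|^2$. If $\sigma_i\ne\sigma_j$, the Lefschetz formula
says that $\sigma_i\sigma_j$ has
\[
 2-2\bigl(1+4|\langle\psi_i,\psi_j\rangle|^2\bigr)=-8|\langle\psi_i,\psi_j\rangle|^2
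\]
fixed points. Hence $\psi_i\perp\psi_j$, and the reflections commute. The action on
differentials is faithful, so all $\sigma_i$ commute. This contradicts
\eqref{eqn:noncomm}.

\medskip\noindent\emph{Case 2: $n=5$ and $[F:M_i]=2$ for all $i$.}
Let $r_i$ be the involution of $F$ over $M_i$. It fixes $z_{i-1},z_i,z_{i+1}$ and moves
each of the other two variables. Comparing orders with degrees, we get
\[
 U_i:=\Gal(F/L_i)=\langle r_i,r_{i+1}\rangle\cong(\mathbb Z/2)^2,\qquad
 \Gal(F/K_i)=\langle r_{i-1},r_i,r_{i+1}\rangle,
\]
where the second group has order $8$. Its subgroups $U_{i-1}$ and $U_i$ have index $2$
and are normal. Therefore
\[
 [r_{i-1},r_{i+1}]\in U_{i-1}\cap U_i=\{1,r_i\}.
\]
Call $i$ \emph{twisted} if this commutator is $r_i$. The deck involutions of $L_i$ are
induced by $r_{i-1}$ and $r_{i+2}$. By \eqref{eqn:noncomm} some index is twisted, say
$[r_4,r_1]=r_0$.

Both $r_1$ and $r_4$ normalize $U_2$, hence so does $r_0$. Neither $r_1$ nor $r_4$
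belongs to $U_2$. Thus $[r_0,r_2]\in U_2\cap\{1,r_1\}$ and
$[r_3,r_0]\in U_2\cap\{1,r_4\}$ are trivial. This shows that the neighbours of a twisted
index are not twisted. In particular, $2$ and $3$ are not both twisted. Reversing the
cyclic order if necessary, we assume that $3$ is not twisted, that is, $[r_2,r_4]=1$.
Now $r_0$ and $r_2$ commute with all $r_j$. By Lemma~\ref{lem:vertex}(c), the vertices
with indices $0,1,3$ are orthodiagonal and elliptic, and
\[
 r_4(z_1)=\mu_0/z_1,\qquad r_3(z_1)=\lambda_1/z_1,\qquad r_0(z_3)=\lambda_3/z_3 .
\]
Since $r_3$ and $r_4$ commute and no coupling is involutive, $\mu_0=-\lambda_1$. Hence
$r_3r_4(z_1)=-z_1$.

The field $F=L_0\otimes_{K_1}L_1\otimes_{K_2}L_2$ has an automorphism $\iota$ that
changes the signs of $z_0,z_1,z_2,z_3$. The field $M_4=L_3\otimes_{K_4}L_4$ has one that
changes the signs of $z_3,z_4,z_0$. By \eqref{eqn:M} the two agree on $M_4$, so
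$\iota(z_4)=-z_4$. Thus $\iota$ preserves every $M_j$ and commutes with every $r_j$.
The automorphism $\iota r_3r_4$ fixes $z_1$, so
\[
 \iota\, r_3r_4=r_0^a\,r_1^b\,r_2^c,\qquad a,b,c\in\{0,1\}.
\]
Here $\iota,r_0,r_2,r_3,r_4$ commute with $r_4$, while $r_1$ does not. Hence $b=0$.
Apply both sides to $z_3$, which is fixed by $r_2,r_3,r_4$. We get $-z_3=z_3$ or
$-z_3=\lambda_3/z_3$. Both are impossible, because $z_3$ is not constant. \qed

\subsection{Proof of Theorem~\ref{thm:stachel}(b)}
For even $n\ge6$, apply Theorem~\ref{thm:existence} to the regular $n$-gon. Let
$n\ge13$ be odd. We split one vertex of an OAI ring of length $6$ into two, and insert an
OAI ring of length $n-7$ between the two new vertices.

\medskip\noindent\emph{Step 1: passing through a flat dihedral angle.}
Consider a flexible OAI ring with distinct $t_i$, and let $t_j$ be the largest of them.
As $t$ decreases to $t_j$, we have $u_{j-1}\to0$ and $u_j\to\infty$, and the other $u_i$
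have finite non-zero limits. Choose the signs so that $y_jy_j'>0$. Then $z_j\to0$ by
\eqref{eqn:yz}, and the other $z_i$ have finite limits. Reversing both $u_{j-1}$ and
$u_j$ reverses $z_j$ and does not change these limits. So the two arcs join to a flexion
along which all variables are bounded and $z_j$ changes sign.

\medskip\noindent\emph{Step 2: splitting a vertex.}
Take a ring of length $6$ from Theorem~\ref{thm:algorithm} with all
$\delta_i=\frac{9\pi}{10}$, and let $j$ be as in Step 1. Write $P=P_j$, $z=z_j$,
$w=z_{j+1}$, and let $E$ be the elliptic curve $P=0$. The function
$D=(a_{22}z^2+a_{02})w-2z$ on $E$ satisfies
\[
 D^2=\Delta(z)=4z^2-(a_{22}z^2+a_{02})(a_{20}z^2+a_{00})=:d_4z^4+d_2z^2+d_0,
\]
where $d_4d_0\ne0$. Substituting $z^2=-1$ and using \eqref{eqn:W}, we find
\begin{equation}\label{eqn:negative}
 d_4-d_2+d_0=-4\sin^2\delta_j/\sin^2\gamma_j<0 .
\end{equation}
For small $h>0$ put $\rho=\sqrt{1+hd_2+h^2d_4d_0}$ and, as in Euler's addition formula,
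\[
 v=\frac{\rho z+\sqrt h\,D}{1-hd_4z^2},\qquad
 P'(z,v)=\frac2\rho\bigl(z^2+v^2-hd_4z^2v^2-hd_0\bigr)-4zv .
\]
Since $\rho^2z^2-(1-hd_4z^2)(z^2-hd_0)=h\Delta(z)$, we have $P'(z,v)=0$ on $E$.
Moreover, $P'$ is irreducible and has the same branch set on the $z$-line as $P$. So
$v$ is a real function of degree $2$ on $E$. It is odd under
$\iota\colon(z,w)\mapsto(-z,-w)$, and $v\to z$ as $h\to0$. For small $h$ it is bounded
and changes sign along the flexion of Step 1.

For $P'$, the right-hand side of \eqref{eqn:cosdelta} divided by $4$ is
\[
 -\frac{2+h(d_4+d_0)}{2\rho}=-1-\frac h2\,(d_4-d_2+d_0)+O(h^2).
\]
By \eqref{eqn:negative} and Lemma~\ref{lem:realize}, $P'$ is the polynomial of an
elliptic vertex whose base angle is slightly less than $\pi$. This vertex is not
orthodiagonal, as $h^2d_4d_0\ne1$. By Lemma~\ref{lem:coupling}, the resultant of
$P_{j-1}$ and $P'$ is irreducible.

The five real functions $v^2w^2,v^2,w^2,1,vw$ descend to the elliptic curve $E/\iota$.
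There their poles are bounded by one divisor of degree $4$, whose pull-back to $E$ is
$2(v)_\infty+2(w)_\infty$. By the Riemann--Roch theorem they satisfy a non-trivial real
linear relation $P''(v,w)=0$. Normalize its coefficient vector to length $1$. Every limit
of these relations as $h\to0$ is a relation between $z$ and $w$, hence a multiple of
$P$. So, after rescaling, $P''$ has the form \eqref{eqn:P} and tends to $P$. By
Lemma~\ref{lem:realize}, for small $h$ it is the polynomial of an elliptic vertex with
base angle close to $\frac{9\pi}{10}$. Irreducibility of a form is an open condition, so
$P''$ and its resultant with $P_{j+1}$ are irreducible.

Fix such an $h$ and replace $P$ by $P',P''$. We obtain a flexible ring of length $7$
whose exterior angles $\pi-\delta_i$ are positive and have a sum $S<\pi$.

\medskip\noindent\emph{Step 3: inserting a second ring.}
Since $n-7\ge6$, we can choose $\delta_1,\dots,\delta_{n-7}\in(\frac\pi2,\pi)$ with
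$\delta_1>\delta_2$ and $\sum(\pi-\delta_i)=2\pi-S$. Case A of
Theorem~\ref{thm:algorithm} gives a flexible OAI ring with these angles, with
polynomials $\tilde P_1,\dots,\tilde P_{n-7}$ and with irreducible resultants. Its
largest $t_i$ is $t_2$. For the unperturbed weights, \eqref{eqn:roots} gives
$1-1/\ell_i=\frac m{1-m}\cot^2\delta_i$ for $i=1,2$. Hence
\[
 (q_2/p_2)^2\to\cot^2\delta_1/\cot^2\delta_2\qquad\text{as }\kappa\to0 .
\]
Varying $\delta_1-\delta_2$ with $\delta_1+\delta_2$ fixed, we obtain infinitely many
values of the involution factor $\lambda_2=(q_2+p_2)/(q_2-p_2)$.

The branch sets of $\tilde P_2$ and $\tilde P_1$ on the $z_2$-line are invariant under
$z\mapsto\lambda_2/z$ and $z\mapsto-\lambda_2/z$ respectively. A non-empty finite subset
of $\CC\setminus\{0\}$ is invariant under only finitely many maps $z\mapsto\lambda/z$.
So we can choose the second ring so that both branch sets differ from the branch sets
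of $P'$ and $P''$ on the $v$-line. Consider the ring of length $n$ with the polynomials
\[
 \dots,\ P_{j-1},\ P',\ \tilde P_2,\ \tilde P_3,\ \dots,\ \tilde P_{n-7},\ \tilde P_1,\
 P'',\ P_{j+1},\ \dots
\]
The two new resultants are irreducible by Lemma~\ref{lem:coupling}, so all $n$
resultants are. By Steps 1 and 2, every sufficiently small real number is a value of $v$
in the first ring and a value of $z_2$ in the second one. Two such positions combine to
a position of the new ring, which is therefore flexible. Its exterior angles are
positive and add up to $2\pi$, so they belong to a convex polygon circumscribed about a
circle. Lemma~\ref{lem:convex} completes the proof. \qed

\section{Example}\label{sec:example}

Let the base be a regular hexagon and $e=(3,8,5,3,8,5)$. With $r=\frac12\sqrt{19}$,
\[
 (\ell_i)=(9,\,10,\,4+r,\,9,\,10,\,4+r),\qquad (t_i)=(-3,\,6,\,-4,\,r,\,r-9,\,r+1).
\]
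So the weights are admissible. Take $p_i,q_i>0$ and $\epsilon_i=-1$. The angles
\eqref{eqn:angles} have period $3$ and are approximately
\begin{align*}
 \alpha_1&=2.040, & \alpha_2&=1.977, & \alpha_3&=2.322,\\
 \beta_1&=2.158, & \beta_2&=1.840, & \beta_3&=2.419,\\
 \gamma_1&=2.230, & \gamma_2&=1.913, & \gamma_3&=2.152.
\end{align*}
The polyhedron flexes by \eqref{eqn:flexion} for $t\notin[r-9,6]$. If the signs of the
$u_i$ alternate, then all $y_iy_i'$ are positive. By \eqref{eqn:theta} and
Lemma~\ref{lem:vertex-emb}, all six cones are then embedded along this whole arc. The
numbers $t_i$ are distinct, so all six resultants are irreducible.

\section{Appendix: properties of vertices and couplings}

With the vectors $\mathbf a,\mathbf a'$ of Section~\ref{sec:geom}, the edges of the
triangle at $A_i$ have the unit directions
\begin{align*}
 \mathbf B&=\cos\alpha_i\,\mathbf a
 +\sin\alpha_i\,(\cos\phi_i\,\mathbf n_i+\sin\phi_i\,\mathbf k),\\
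 \mathbf C&=\cos\gamma_i\,\mathbf a'
 +\sin\gamma_i\,(\cos\phi_{i+1}\,\mathbf n_{i+1}+\sin\phi_{i+1}\,\mathbf k).
\end{align*}
For convex and reflex vertices alike,
$\mathbf a\cdot\mathbf a'=-\mathbf n_i\cdot\mathbf n_{i+1}=\cos\delta_i$ and
$\mathbf a\cdot\mathbf n_{i+1}=\mathbf a'\cdot\mathbf n_i=\sin\delta_i$. Dividing the
condition $\mathbf B\cdot\mathbf C=\cos\beta_i$ by $\sin\alpha_i\sin\gamma_i$, we obtain
\eqref{eqn:vertex}.

\begin{lem}\label{lem:realize}
Let $\sin\delta\ne0$, and let $W=xx'\cos\delta+c_1x+c_2x'+c_3$ be real. If the equation
$\sin\phi\sin\phi'=W(\cos\phi,\cos\phi')$ has infinitely many real solutions modulo
$2\pi$, then $W$ has the form \eqref{eqn:W} with $\alpha,\beta,\gamma\in(0,\pi)$.
\end{lem}

\begin{proof}
The coefficients $c_1,c_2$ determine $\gamma,\alpha\in(0,\pi)$. Then $c_3$ determines a
real number $b$ in the place of $\cos\beta$, and the equation reads
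$\mathbf B\cdot\mathbf C=b$. Hence $|b|\le1$. If $|b|=1$, then
$\mathbf B=\pm\mathbf C$. But $\mathbf B$ and $\pm\mathbf C$ run along circles with
different axes, so there would be only finitely many solutions.
\end{proof}

The last two lemmas are variants of results in \cite[Sections 4 and 5]{Izm}. We prove
them in the form used above. For an irreducible $P$ of the form \eqref{eqn:P}, let
$L=\CC(z,w)$ be the function field of the curve $P=0$. The \emph{branch set} of $P$ on
the $z$-line is that of the quadratic extension $L/\CC(z)$.

\begin{lem}\label{lem:vertex}
Let $P$ be irreducible. The following statements hold, also with the roles of $z$ and
$w$ exchanged.
\begin{enumerate}
\item[(a)] The branch set on the $z$-line consists of one or two pairs $\pm a$ with
$a\ne0,\infty$. The genus of $L$ is $0$ or $1$ accordingly.
\item[(b)] The genus is $1$ if and only if the vertex is elliptic. In this case
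$\iota\colon(z,w)\mapsto(-z,-w)$ has no fixed points on the curve, and its fixed field
$\CC(z^2,zw)$ has genus $1$.
\item[(c)] Let $\sigma$ be the deck involution fixing $w$. If $\sigma(z)\in\CC(z)$, in
particular if the two deck involutions commute, then the vertex is orthodiagonal and
elliptic, and $\sigma(z)=\lambda/z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $L=\CC(z,\sqrt{\Delta})$, where the discriminant $\Delta(z)$ is an even
polynomial of degree at most $4$ and is not a square.

(b) The curve has arithmetic genus $1$. Either it is smooth of genus $1$, or it is
rational with exactly one singular point, which is then fixed by $\iota$. The fixed
points of $\iota$ are the four points of $\{0,\infty\}^2$. Such a point lies on the curve
if and only if the corresponding $a_{jk}$ vanishes, and then it is singular.

(c) The involution $\sigma$ commutes with $\iota$. So it acts on $z$ as a M\"obius
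involution commuting with $z\mapsto-z$, that is, as $z\mapsto-z$ or
$z\mapsto\lambda/z$ with $\lambda\ne0$. By Vieta's formulas,
\[
 z+\sigma(z)=\frac{4w}{a_{22}w^2+a_{20}}\ne0,\qquad
 z\,\sigma(z)=\frac{a_{02}w^2+a_{00}}{a_{22}w^2+a_{20}} .
\]
Hence $\sigma(z)=\lambda/z$ and $P=(z^2+\lambda)(a_{22}w^2+a_{20})-4zw$. Since $P$ is
irreducible as a form, $a_{22}a_{20}\ne0$.
\end{proof}

\begin{lem}\label{lem:coupling}
Let $P_{i-1},P_i$ be irreducible, with function fields $L_{i-1},L_i$. The following are
equivalent:
\begin{enumerate}
\item $R_i$ is irreducible;
\item $M=L_{i-1}\otimes_{\CC(z_i)}L_i$ is a field generated by $z_{i-1}$ and $z_{i+1}$;
\item the branch sets of $P_{i-1}$ and $P_i$ on the $z_i$-line are different, and the
vertices do not form an involutive coupling.
\end{enumerate}
\end{lem}

\begin{proof}
Neither curve contains a line on which one variable is constant, so $R_i$ has no factor
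in a single variable. Over $\CC(z_{i-1})$, it is proportional to the characteristic
polynomial of $z_{i+1}$ in the four-dimensional algebra $M$. Hence (1) and (2) are
equivalent.

The algebra $M$ is a field if and only if the branch sets differ. Assume this, and put
$N=\CC(z_{i-1},z_{i+1})$. If $z_i\notin N$, then $P_{i-1}(z_{i-1},\cdot)$ and
$P_i(\cdot,z_{i+1})$ are both proportional to the minimal polynomial of $z_i$ over $N$.
Their common second root lies in $L_{i-1}\cap L_i=\CC(z_i)$, so the coupling is
involutive by Lemma~\ref{lem:vertex}(c). Conversely, for an involutive coupling the map
$z_i\mapsto\lambda_i/z_i$ gives a non-trivial automorphism of $M$ over $N$.
\end{proof}

\end{document}
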